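# A short, self-contained proof of the submetric characterization of property (β)

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Zhang characterized the Banach spaces with no equivalent norm having Rolewicz's property (β) by means of maps on the countably branching tree. His proof rests on the Baudier–Kalton–Lancien embedding theorem and on the renorming theory of the Szlenk index. We prove the full theorem using only the Hahn–Banach, Banach–Alaoglu and Goldstine theorems. A single derivation yields either the required tree map or two bounded rank functions. In the second case, an explicit formula turns the ranks into a norm with property (β).

## 1. Introduction

Banach spaces are real and need not be separable. The closed unit ball of $X$ is $B_X$. A sequence is *$t$-separated* if its terms are at mutual distance at least $t$.

We use Kutzarova's formulation [14] of Rolewicz's property. A norm has **property (β)** if for every $t>0$ there is $\delta\in(0,1)$ such that, for every $x\in B_X$ and every $t$-separated sequence $(x_n)$ in $B_X$,
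$$\Big\|\frac{x+x_n}{2}\Big\|\le 1-\delta\quad\text{for some }n.$$
Replacing $x$ by $-x$ gives the form used in [18].

Let $\mathcal T$ be the tree of finite subsets of $\mathbb N=\{1,2,\dots\}$, in which each nonempty $J$ is joined to $J\setminus\{\max J\}$. Let $d$ be its path metric. Write $A\prec B$ if every element of $A$ is smaller than every element of $B$.

A *pruned isometric subset* $\mathcal T_k\subseteq\mathcal T$, where $k\ge0$, is a copy of $\mathcal T$ with distances multiplied by $2^k$ in which the immediate descendants of each vertex $J$ have the form
$$J\cup A_1,\ J\cup A_2,\ \dots,\qquad J\prec A_1\prec A_2\prec\cdots,\qquad |A_i|=2^k. \tag{1}$$
We use only (1) and the fact that one may take $\mathcal T_0=\mathcal T$.

**Theorem.** *For a Banach space $X$, the following are equivalent.*

**(i)** *$X$ has no equivalent norm with property (β).*

**(ii)** *There are a pruned isometric subset $\mathcal T_k$, a Lipschitz map $\phi:\mathcal T_k\to X$ and $\gamma>0$ such that*
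$$\|\phi(J\cup A)-\phi(J\cup B)\|\ge\gamma\, d(J\cup A,J\cup B)=2\gamma|B|$$
*whenever $J,\,J\cup A,\,J\cup B\in\mathcal T_k$, $J\prec A\prec B$ and $|A|=|B|$.*

**(iii)** *There are a $1$-Lipschitz map $\phi:\mathcal T\to X$ and $\kappa>0$ such that*
$$\|\phi(J\cup B)-\phi(I)\|\ge\kappa|B|\qquad\text{whenever } I\cup J\prec B.$$

The equivalence of (i) and (ii) is Zhang's theorem [18, Theorem 3.1]. Taking $k=0$ and $I=J\cup A$ shows that (iii) implies (ii).

### Previous proofs

The difficult implication is (i)⇒(ii). Zhang treats nonreflexive spaces with James's characterization of reflexivity [9]. For reflexive spaces he quotes the theorem that (i) forces a bi-Lipschitz embedding of $\mathcal T$. As laid out in [6], the proof of that theorem combines the following results.

1. A space with Szlenk index $\mathrm{Sz}(X)\le\omega$ has an equivalent asymptotically uniformly smooth norm (Knaust–Odell–Schlumprecht [12]; Raja [16] in the nonseparable case).
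2. Asymptotic uniform smoothness and convexity are dual properties, and a version of Asplund averaging [1] produces one norm with both [8, 6].
3. On a reflexive space, such a norm has property (β) (Kutzarova [13]).
4. The relevant conditions on the Szlenk index are separably determined [6].
5. If $X$ is separable and $\mathrm{Sz}(X)>\omega$ or $\mathrm{Sz}(X^*)>\omega$, then $\mathcal T$ embeds bi-Lipschitzly in $X$ (Baudier–Kalton–Lancien [3]). The proof constructs almost biorthogonal systems indexed by trees and glues the resulting maps.

Baudier and Gartland [2] obtained a similar characterization through umbel convexity. Their route also uses this renorming theory, including (β)-norms of power type. As noted in [2, 18], such a characterization can also be extracted from the work of Dilworth, Kutzarova and Randrianarivony [7]. The book [4] gives a recent account of the subject. I know of no earlier proof that avoids this machinery.

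### What is new

The contribution is a direct proof of (i)⇒(iii), in Sections 3–5, that uses neither results 1–5 nor James's theorem. There are two main simplifications.

* **One formula replaces the renorming chain 1–3.** Formula (6) produces the (β) inequality directly from two rank functions. No asymptotic moduli or intermediate norms are needed.
* **The tree map is built one branch at a time.** Condition (iii) only asks that a branch move away at linear speed from finitely many points chosen earlier. This removes the tree-indexed biorthogonal systems and the separable reduction. The nonreflexive case needs no construction of its own.

Several ideas are borrowed. Section 2 is Zhang's self-improvement argument, which follows [10, 11, 5], written without constructing subtrees. The derivation in Section 4 is a variant of Szlenk's [17]. The two strategies there are modelled on the $c_0$-like and $\ell_1$-like embeddings of [3], and the first contains James's classical construction. Blocks of geometrically growing length also appear in [3]. For norms built from derived sets or auxiliary convex functions, see [15, 8, 16].

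We do not reprove the bi-Lipschitz embedding of [3] or the power-type estimates of [12, 6]. The theorem needs neither.

## 2. Proof that (ii) implies (i)

Condition (ii) is unaffected by passing to an equivalent norm. So suppose, for a contradiction, that (ii) holds and that the norm of $X$ has property (β). Rescale so that $\phi$ is $1$-Lipschitz, and let $\delta$ correspond to $t=2\gamma$. Put $m_n=2^{k+n}$ and $L_n=(1-\delta)^n m_n$. We prove the following for all $n\ge0$.

> $(P_n)$ For every $J\in\mathcal T_k$ there are sets $A\succ J$, with $\min A$ arbitrarily large, such that $|A|=m_n$, $J\cup A\in\mathcal T_k$ and $\|\phi(J\cup A)-\phi(J)\|\le L_n$.

$(P_0)$ follows from (1). Assume $(P_n)$. Given $J$, choose such an $A$, with $\min A$ as large as desired, and put $J'=J\cup A$. Applying $(P_n)$ repeatedly at $J'$ gives sets $J'\prec B_1\prec B_2\prec\cdots$ of size $m_n$ such that $J'\cup B_i\in\mathcal T_k$ and the vectors
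$$x=\frac{\phi(J')-\phi(J)}{L_n},\qquad x_i=\frac{\phi(J'\cup B_i)-\phi(J')}{L_n}$$
lie in $B_X$. By (ii),
$$2\ge\|x_i-x_j\|\ge2\gamma(1-\delta)^{-n}\ge2\gamma\qquad(i\ne j). \tag{2}$$
Property (β) gives an $i$ with
$$\|\phi(J\cup A\cup B_i)-\phi(J)\|=L_n\|x+x_i\|\le2(1-\delta)L_n=L_{n+1}.$$
This proves $(P_{n+1})$. But (2) now gives $\gamma\le(1-\delta)^n$ for every $n$, which is impossible. ∎

## 3. An escape game

Consider the following game of $n$ rounds. A walker starts at $p_0\in X$. In round $i$, an opponent names a finite set $S_i\subseteq X$. The walker then chooses $x_i\in B_X$ and moves to $p_i=p_{i-1}+x_i$. The walker *escapes with speed $c$* if
$$\|p_j-s\|\ge c\,(j-i+1)\qquad(1\le i\le j\le n,\ s\in S_i).$$
In terms of the finite sets $V_i=S_i-p_{i-1}$, this reads
$$\|x_i+\dots+x_j-v\|\ge c\,(j-i+1)\qquad(1\le i\le j\le n,\ v\in V_i). \tag{3}$$
In particular, the starting point is irrelevant.

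Say that $X$ has the **escape property** if there is $c\in(0,1]$ such that, for every $n$, the walker has a strategy for escaping with speed $c$ in the game of $n$ rounds.

**Lemma 1.** *The escape property implies* (iii), *with $\kappa=c^2/6$.*

*Proof.* Divide the rounds $1,2,3,\dots$ into the blocks $[2^l,2^{l+1})$, $l\ge0$. Let the walker start at $0$ and treat each block as a new game, following a fixed strategy that escapes with speed $c$.

Put $\phi(\emptyset)=0$ and define $\phi(J)$ by recursion on $\max J$. For $J=\{n_1<\dots<n_j\}$, let $\phi(J)$ be the walker's position after $j$ rounds when the opponent names
$$S_i=\big\{\phi(I): I\subseteq\{1,\dots,n_i-1\}\big\},\qquad i=1,\dots,j.$$
The position after $i$ rounds of this play is $\phi(\{n_1,\dots,n_i\})$. Thus adjacent vertices have images at distance at most $1$, and $\phi$ is $1$-Lipschitz.

Let $I\cup J\prec B$ with $B\ne\emptyset$. Consider the play defining $\phi(J\cup B)=p_j$, where $j=|J|+|B|$. In each of its last $|B|$ rounds, the named set contains $s=\phi(I)$. Suppose that $a\ge1$ of these rounds lie in the block containing $j$, and $b\ge0$ of them lie in the preceding block. Each block is longer than all earlier blocks together, so $a+b\ge|B|/2$.

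Put $D=\|p_j-s\|$. The escape inequalities in these two blocks give
$$D\ge ca,\qquad D\ge\|p_{j-a}-s\|-a\ge cb-a,$$
the last inequality being trivial if $b=0$. Hence $c(a+b)\le2D+a\le3D/c$, and so $D\ge c^2|B|/6$. ∎

## 4. If the walker cannot escape, there are ranks

Fix a free ultrafilter on $\mathbb N$. From now on, **all limits of sequences are taken along this ultrafilter**, and "almost all" refers to it. Bounded real sequences then have limits, and bounded sequences in reflexive spaces have weak limits.

Let $Z$ be reflexive and let $R,\theta>0$. A **$\theta$-rank** on $RB_Z$ is a bounded even function $r:RB_Z\to\{0,1,2,\dots\}$ such that, for every sequence $(z_n)$ in $RB_Z$ with weak limit $z$,

* $r(z)\ge\lim r(z_n)$, and
* $r(z)\ge\lim r(z_n)+1$ if $\lim\|z_n-z\|>\theta$.

**Lemma 2.** *If $X$ does not have the escape property, then $X$ is reflexive, and $RB_X$ and $RB_{X^*}$ carry $\theta$-ranks for all $R,\theta>0$.*

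*Proof.* For a Banach space $Z$ and $\theta\in(0,1)$, define $K_n=K_n(Z,\theta)\subseteq Z^{**}$ by
$$K_0=B_{Z^{**}},\qquad K_{n+1}=\bigcap_E\overline{\{z\in K_n:\operatorname{dist}(z,E)>\theta\}}^{\,w^*},$$
where $E$ ranges over the finite-dimensional subspaces of $Z$. These sets are symmetric, weak\*-closed and decreasing.

For such $E$ we have $E^{\perp\perp}=E$. So, by Hahn–Banach, $\operatorname{dist}(z,E)$ is the norm of the restriction of $z$ to $E^\perp\subseteq Z^*$. This gives the following selection rule.

> $(*)$ If a weak\*-open set $U$ meets $K_{n+1}$ and $V\subseteq Z$ is finite, then there are $z\in K_n\cap U$ and $f\in B_{Z^*}$ with $f|_V=0$ and $z(f)>\theta$.

**Step 1. If $K_n(X,\theta)\neq\emptyset$, the walker can escape with speed $\theta$ for $n$ rounds.**

Fix $y_0\in K_n$. In round $i$, use $(*)$ to choose $y_i\in K_{n-i}$ and $f_i\in B_{X^*}$ with
$$f_i|_{V_i}=0,\qquad y_i(f_l)>\theta\quad(1\le l\le i).$$
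This is possible because the inequalities with $l<i$ define a weak\*-open set containing $y_{i-1}$. By Goldstine's theorem, the walker can play $x_i\in B_X$ with $f_l(x_i)>\theta$ for all $l\le i$. For $i\le j$ and $v\in V_i$ we then have
$$f_i(x_i+\dots+x_j-v)>\theta(j-i+1),$$
which gives (3).

Since $X$ lacks the escape property, for each $\theta$ some $K_n(X,\theta)$ is empty. A point $y\in B_{X^{**}}\setminus X$ would belong to every $K_n(X,\theta)$ when $\theta<\operatorname{dist}(y,X)$. Therefore $X$ is reflexive, and we may regard $K_n(X^*,\theta)$ as a subset of $B_{X^*}$.

**Step 2. If $K_n(X^*,\theta)\ne\emptyset$, the walker can escape with speed $\theta/4$ for $n$ rounds.**

Fix $f_0\in K_n$. In round $i$, let $U_i$ be the weakly open set of all $f\in X^*$ such that
$$f(x_l)>\theta\quad(1\le l<i),\qquad |(f-f_{l-1})(v)|<\theta/2\quad(1\le l\le i,\ v\in V_l).$$
By induction, $U_i$ contains $f_{i-1}$; the conditions with $l=i$ hold trivially for it. Apply $(*)$ with $V=\{f_0,\dots,f_{i-1}\}$ to obtain $f_i\in K_{n-i}\cap U_i$ and $x_i\in B_X$ with
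$$f_0(x_i)=\dots=f_{i-1}(x_i)=0,\qquad f_i(x_i)>\theta.$$
The walker plays $x_i$. For $i\le j$ and $v\in V_i$,
$$(f_j-f_{i-1})(x_i+\dots+x_j-v)>\theta(j-i+1)-\frac\theta2\ge\frac\theta2(j-i+1).$$
Since $\|f_j-f_{i-1}\|\le2$, this gives (3) with $c=\theta/4$. So for each $\theta$, some $K_n(X^*,\theta)$ is empty too.

**Step 3. The ranks.**

Let $Z$ be $X$ or $X^*$. By Steps 1 and 2,
$$r(z)=\max\{m:z\in K_m(Z,\theta)\}$$
is a bounded even function on $B_Z$. Let $(z_n)\subseteq B_Z$ have weak limit $z$, and put $m=\lim r(z_n)$. Almost all $z_n$ lie in the weakly closed set $K_m$, so $r(z)\ge m$.

Suppose that $r(z)=m$. Then $z\notin K_{m+1}$, so there is a finite-dimensional $E$ with $\operatorname{dist}(z_n,E)\le\theta$ for almost all $n$. Let $e_n\in E$ be a nearest point to $z_n$. The bounded sequence $(e_n)$ has a norm limit $e$, and
$$\|z-e\|\le\lim\|z_n-e\|\le\theta.$$
Hence $\lim\|z_n-z\|\le2\theta$.

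Thus $r$ is a $2\theta$-rank on $B_Z$, and $r(\cdot/R)$ is a $2R\theta$-rank on $RB_Z$. Since $\theta$ can be arbitrarily small, the lemma follows. ∎

## 5. From ranks to property (β)

**Lemma 3.** *Suppose that $X$ satisfies the conclusion of Lemma 2, and let $0<\varepsilon\le1$. There are an even convex Lipschitz function $F:X\to\mathbb R$ and $\eta>0$ such that*
$$\lim\Big[F(x)+F(x_n)-2F\Big(\frac{x+x_n}2\Big)\Big]\ge\eta \tag{4}$$
*for every $x\in B_X$ and every $\varepsilon$-separated sequence $(x_n)$ in $B_X$.*

*Proof.* Put $\theta=\varepsilon/16$. Take a $\theta$-rank $r$ on $2B_X$, and set $M=\max r$ and $R=2M+2$. Take a $\theta$-rank $\rho$ on $RB_{X^*}$, and choose $\eta$ with
$$0<\eta\le\theta,\qquad \eta\max\rho\le\theta. \tag{5}$$
For $f\in RB_{X^*}$ and $x\in X$, define
$$H(f)=\sup_{\|y\|\le2}\big[f(y)+2r(y)\big],\qquad \Psi=H-\eta\rho,\qquad F(x)=\sup_{\|f\|\le R}\big[f(x)-\Psi(f)\big]. \tag{6}$$
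The function $H$ is even and weakly lower semicontinuous, with $2\|f\|\le H(f)\le2\|f\|+2M$. By (5), $H-\theta\le\Psi\le H$. The function $F$ is finite, even, convex and $R$-Lipschitz.

Fix $x$ and $(x_n)$ as in the statement. We make three observations.

**(a)** *For $w\in B_X$, the supremum defining $F(w)$ may be restricted to $\|f\|\le R-1$.*

Indeed, if $\|f\|>R-1=2M+1$, then
$$f(w)-\Psi(f)\le-\|f\|+\theta<-2M\le-\Psi(0).$$

**(b)** *There is a sequence $(g_n)$ in $B_{X^*}$ with weak limit $0$ and $\lim g_n(x_n)\ge4\theta$.*

Let $u$ be the weak limit of $(x_n)$. At most one $n$ satisfies $\|x_n-u\|<\varepsilon/2$. Choose $h_n\in B_{X^*}$ with $h_n(x_n-u)=\|x_n-u\|$, let $h$ be the weak limit of $(h_n)$, and put $g_n=(h_n-h)/2$. Then
$$\lim g_n(x_n)=\lim g_n(x_n-u)=\tfrac12\lim\|x_n-u\|\ge\varepsilon/4=4\theta.$$

**(c)** *If $\|f\|\le R-1$, then $\lim H(f+g_n)\le H(f)+\theta$.*

Choose $y_n\in2B_X$ attaining the supremum $H(f+g_n)$ to within $1/n$, and let $y$ be their weak limit. Then
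$$\lim H(f+g_n)=f(y)+\lim g_n(y_n)+2\lim r(y_n).$$
If $\lim\|y_n-y\|\le\theta$, then $\lim g_n(y_n)=\lim g_n(y_n-y)\le\theta$ and $\lim r(y_n)\le r(y)$. Otherwise $\lim r(y_n)\le r(y)-1$, while $g_n(y_n)\le2$. In both cases the right-hand side is at most $f(y)+2r(y)+\theta\le H(f)+\theta$.

We now prove (4). By (a), choose $f_n$ with $\|f_n\|\le R-1$ attaining the supremum $F\big(\frac{x+x_n}2\big)$ to within $1/n$. Put
$$a=\lim\big[f_n(x)-\Psi(f_n)\big],\qquad b=\lim\big[f_n(x_n)-\Psi(f_n)\big].$$
Then
$$2\lim F\Big(\frac{x+x_n}2\Big)=a+b,\qquad F(x)\ge a,\qquad\lim F(x_n)\ge b.$$
It suffices to improve one of these two inequalities by $\eta$.

Let $f$ be the weak limit of $(f_n)$, so that $\|f\|\le R-1$. We have $H(f)\le\lim H(f_n)$ and $\rho(f)\ge\lim\rho(f_n)$. Hence $\Psi(f)\le\lim\Psi(f_n)$.

*Case 1: $\lim\|f_n-f\|>\theta$.* Now $\rho(f)\ge\lim\rho(f_n)+1$, so $\Psi(f)\le\lim\Psi(f_n)-\eta$. Therefore
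$$F(x)\ge f(x)-\Psi(f)\ge a+\eta.$$

*Case 2: $\lim\|f_n-f\|\le\theta$.* Now
$$b\le\lim f(x_n)+\theta-\Psi(f)\le\lim f(x_n)-H(f)+2\theta.$$
Since $\|f+g_n\|\le R$, we may use $f+g_n$ in the supremum defining $F(x_n)$. By $\Psi\le H$, (b) and (c),
$$\begin{aligned}\lim F(x_n)&\ge\lim\big[(f+g_n)(x_n)-H(f+g_n)\big]\\&\ge\lim f(x_n)-H(f)+3\theta\\&\ge b+\theta\ \ge\ b+\eta.\end{aligned}$$
This proves (4). ∎

**Proof that (i) implies (iii).** By Lemma 1, it suffices to show that a space $X$ without the escape property has an equivalent norm with property (β).

For each $j\ge1$, Lemmas 2 and 3 give $F_j$ and $\eta_j>0$ satisfying (4) with $\varepsilon=1/j$. Subtract a constant from $F_j$, and multiply $F_j$ and $\eta_j$ by the same positive factor, so that $F_j(0)=0$ and $F_j$ is $2^{-j}$-Lipschitz. Being even and convex, $F_j$ is then nonnegative. The function
$$\Phi(x)=\|x\|+\sum_{j\ge1}F_j(x)$$
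is even, convex and $2$-Lipschitz, and $\|x\|\le\Phi(x)\le2\|x\|$. So $C=\{\Phi\le1\}$ is the closed unit ball of a norm $|\cdot|$ with $\|\cdot\|\le|\cdot|\le2\|\cdot\|$.

Given $t>0$, fix $j\ge2/t$. Let $x,x_n\in C\subseteq B_X$, with $(x_n)$ $t$-separated for $|\cdot|$. Then $(x_n)$ is $1/j$-separated for $\|\cdot\|$. Apply (4) to $F_j$, and convexity to the other summands of $\Phi$. For some $n$, the midpoint $w=(x+x_n)/2$ satisfies
$$2\Phi(w)\le\Phi(x)+\Phi(x_n)-\eta_j/2\le2-\eta_j/2.$$
Since $\Phi$ is $2$-Lipschitz and $\|w\|\le1$,
$$\Phi\big((1+\eta_j/8)w\big)\le\Phi(w)+\eta_j/4\le1.$$
Thus $|w|\le(1+\eta_j/8)^{-1}<1$, and this bound depends only on $t$. So $|\cdot|$ has property (β). ∎

We have shown (i)⇒(iii)⇒(ii)⇒(i), which proves the Theorem.

**Remark.** Taking $I=J$ in (iii) gives $\|\phi(J\cup B)-\phi(J)\|\ge\kappa|B|$. This is the additional ancestor-to-descendant estimate used in Section 4 of [18]. Zhang's theorems on the stability of (β)-renormability under coarse Lipschitz embeddings and under uniform and coarse quotients therefore also become independent of results 1–5.
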